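# Sum-product series and their resurgence algebra: a short derivation.

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Ecalle and Sharma described the singularities of sum-product series by means of outer and inner generators, the latter reproducing only one another. We give a short proof of this description. (i) One change of variable yields the convergence of the* nir*-transform and the formula for* mir*. (ii) For an entire input $f$, the same formula makes* nir *a single-valued function of the original variable $x$, which settles its continuation to all sheets. (iii) For a meromorphic input $F$, subject to a condition at infinity, Euler's integral and one vector field settle the case that the original paper only sketched.*

## 1. Introduction.

### 1.1. SP series and their generators.

**The series.** Let $F=e^{-f}\not\equiv0,1$ be meromorphic on $\mathbb C$. We exclude poles in $]0,1[$, which produce infinite coefficients or small divisors. Put
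$$J(n)=\sum_{m=0}^{n-1}\prod_{k=1}^mF(k/n),\qquad j^\#(\zeta)=\sum_{n\ge1}P(n)J(n)\,\zeta^n .$$
The factor $P$, defined in §2.2, removes the ingress factor $Ig_F$ of [ES]. If $F(0)\ne0,\infty$, then $P=F(0)/Ig_F$ and $j^\#$ is their cleansed series. Otherwise $P=1/Ig_F$, and we keep the empty product $m=0$, which they drop.

**Amplitude and phases.** Set $f^*(x)=\int_0^xf$, $x_m=(m+\frac12)/n$, and
$$\beta(\tau)=\frac1{2\sinh(\tau/2)}=\frac1\tau+\sum_{r\ge1}\beta_r\tau^r=\sum_{p\in\mathbb Z}\frac{(-1)^p}{\tau-2\pi ip},\tag{1}$$
$$a(x,n)=\exp\Big(-\sum_{r\ge1}\beta_rf^{(r)}(x)n^{-r}\Big)=\sum_{k\ge0}a_k(x)n^{-k},\qquad A(x,w)=\sum_{k\ge0}a_k(x)\frac{w^k}{k!}.$$
Sums over $p$ are always symmetric. The formal series $\Psi=e^{-nf^*}a$ satisfies $\Psi(x+\frac1{2n})=F(x)\Psi(x-\frac1{2n})$.

A *phase* is a branch of $\phi=f^*+2\pi i\sum k_\alpha(x-\alpha)$. The sum is finite, $k_\alpha\in\mathbb Z$, and $\alpha$ ranges over $0$, $1$ and the zeros and poles of $F$.

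**Inner and exceptional generators.** For $F(c)\neq0,\infty$, let
$$\tilde e_{c,\phi}=n\int_ce^{-n\phi(x)}a(x,n)\,dx$$
denote the termwise asymptotic expansion along a short descent arc from $c$. If $\phi'$ has order $\kappa$ at $c$, there are $\kappa+1$ determinations. For $\kappa=0$ this is an *exceptional generator*. For $\kappa\ge1$, which forces $F(c)=1$, the differences of two determinations are the *inner generators*.

**Outer generators.** These are
$$\tilde o_0=\sum_{m\ge0}\Psi(x_m)\quad(F(0)\ne\infty),\qquad \tilde o_1=\sum_{m\ge0}\Psi(1-x_m)\quad(F(1)\neq0),$$
together with their translates under a change of phase. If $F(0)=0$, the first sum means the formally convergent series $\tilde P\sum_m\prod_{k=1}^mF(k/n)$, where $\tilde P$ is the expansion of $P$. Otherwise it is the *nur*-series recalled in §4.1. The reflection $F(x)\mapsto1/F(1-x)$ reduces $\tilde o_1$ to $\tilde o_0$.

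**Singularities.** A series $\tilde\varphi=e^{-n\omega}\sum c_\sigma n^{-\sigma}$ has Borel transform $\mathcal B\tilde\varphi=\sum c_\sigma(\nu-\omega)^\sigma/\Gamma(\sigma+1)$ and *minor* $\hat\varphi=\partial_\nu\mathcal B\tilde\varphi$. A function *has the singularity* $\tilde\varphi$ at $\omega$ if, up to a holomorphic germ, it equals
$$\partial_\nu^q\int_\omega^{\omega+\varepsilon}\frac{\hat\psi(\sigma)}{\sigma-\nu}\,d\sigma,\qquad\tilde\psi=n^{-q}\tilde\varphi,\quad q\text{ a large integer}.$$
The segment of integration prolongs the path of approach.

### 1.2. Main statements.

The central result of [ES] is spread over its §§4, 5 and 7. We state it in three parts.

**Theorem 1 (*nir* and *mir*).** *Let $f\ne0$ be a holomorphic germ at $c$, let $\phi$ be a primitive of $f$, and let $x(\nu)$ be a local inverse branch of $\phi$. For any convergent $\beta=\tau^{-1}+\sum_{r\ge1}\beta_r\tau^r$, the series $\mathcal B\tilde e_{c,\phi}$ converges, and*
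$$\mathcal B\tilde e_{c,\phi}(\nu)=\partial_\nu\,H_{c,\phi}(x(\nu)),\qquad H_{c,\phi}(x)=\int_c^xA\big(y,\phi(x)-\phi(y)\big)\,dy.\tag{2}$$
*For $c=0$, $\phi=f^*$ and $\bar g=1/x'(\nu)$, this series is*
$$\mathrm{nir}(f)=\Big[\frac1{\bar g}\exp\Big(-\sum_{r\ge1}\beta_rI^r(\bar g\partial_\nu)^r\bar g\Big)\Big]_{I=\partial_\nu^{-1}},\tag{3}$$
*where the powers of $I$ are moved to the left before the substitution.*

**Theorem 2 (holomorphic input: the five arrows).** *Let $f$ be entire. Along any broken line, the continuation of $j^\#(e^\nu)$, or of the minor of a generator, is governed by finitely many inverse branches $x(\nu)$ of phases. It can halt only where one of them reaches a critical point or escapes to infinity, or, for $j^\#$, at $\nu\equiv0,f^*(1)$ mod $2\pi i$. If none escapes, then:*

*(a) for $\tilde\varphi$ outer, inner or exceptional, the singularity of $2\pi i\hat\varphi$ is an integer combination of inner generators;*

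*(b) the singularity of $j^\#(e^\nu)$ is such a combination, plus $\tilde o_0$ if $\nu\equiv0$, plus $\tilde o_1$ if $\nu\equiv f^*(1)$.*

Put $\rho=\min(1,|F-1|)$. Call $F$ *tame* if the distance from $0$ to $x$ for the metric $\rho\,|dx|$ tends to infinity with $x$. Rational functions with $F(\infty)\ne1$ are tame. So are trigonometric polynomials that tend to $1$ at neither of $\pm i\infty$, such as the input $4\sin^2\pi x$ of the knot $4_1$.

**Theorem 3 (meromorphic input).** *Let $F$ be tame. Then $j^\#(e^\nu)$ and the minors of the inner and outer generators are endlessly continuable: for each $L$, a finite set contains all obstacles met on broken lines of length $<L$ from a fixed starting point. Moreover:*

*(a) every singularity of $j^\#(e^\nu)$ is an integer combination of inner and outer generators;*

*(b) for $\tilde\varphi$ inner, every singularity of $2\pi i\hat\varphi$ is an integer combination of inner generators;*

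*(c) the same holds for $\tilde o_0$, apart from translates of $\tilde o_0$ itself. These occur with exactly the coefficients with which $\tilde P$ reproduces itself along the same path. The case of $\tilde o_1$ is symmetric.*

Thus zeros and poles of $F$ carry no inner generator. An outer generator recurs only if the cleansing factor does, and this does not happen for $4_1$, where $\tilde P=1/n$.

**Scope.** Sections 2–4 prove Theorems 1 and 2, and §5 proves Theorem 3. The last theorem needs some condition at infinity: for $f=e^x$, a singularity comes from $x=-\infty$ ([ES], Example 8.4). Theorem 2 covers such inputs. When $F$ has zeros or poles, we treat neither non-tame inputs nor the auxiliary exceptional generators. The other topics of [ES] (differential equations, behaviour over $\zeta=0$, numerical constants) are not addressed.

## 2. The kernel $A$ and the ingress factor.

### 2.1. The kernel.

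**Lemma 2.1.** *Suppose that $\beta_r=O(B^{-r})$ and that $f$ is holomorphic on the closed disc of radius $R$ about $x$. Then $a_k(x)=O(k!\,(BR)^{-k})$, locally uniformly in $x$. In particular, $A$ is entire if $f$ is.*

*Proof.* Cauchy's inequalities give $|\beta_rf^{(r)}(x)|\le Cr!(BR)^{-r}$. Also
$$\sum_{r_1+\dots+r_s=k,\ r_i\ge1}r_1!\cdots r_s!\le\binom{k-1}{s-1}(k-s+1)!\le k!.$$
Expanding the exponential gives $|a_k|\le e^Ck!(BR)^{-k}$. ∎

For the choice (1) we may take $B=2\pi$.

**Lemma 2.2.** *Let $f$ be holomorphic on the closed $R$-neighbourhood of $[0,1]$, and put*
$$\Psi_R(x)=n\,e^{-nf^*(x)}\int_0^Re^{-nw}A(x,w)\,dw.$$
*Then, uniformly for $0\le m<n$,*
$$\Psi_R(x_0)\prod_{k=1}^mF(k/n)=\Psi_R(x_m)\big(1+O(e^{-Rn/2})\big).$$

*Proof.* Let $K=\lceil Rn\rceil$ and $Z(x,h)=\sum_{1\le r<K}\beta_rf^{(r)}(x)h^r$. By the midpoint Euler–Maclaurin formula,
$$\sum_{k=1}^mf(k/n)=\big[nf^*(x)+Z(x,1/n)\big]_{x_0}^{x_m}+O\big(nK!\,(2\pi Rn)^{-K}\big),$$
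and the remainder is $O(e^{-Rn})$.

For $|h|\le e/n$, the terms of $Z$ are $O((e/2\pi)^r)$, so $Z$ is bounded there. Cauchy's inequalities in $h$ then give $e^{-Z(x,1/n)}=\sum_{k<K}a_kn^{-k}+O(e^{-K})$. This sum equals $n\int_0^\infty e^{-nw}A_K\,dw$, where $A_K$ consists of the first $K$ terms of $A$. Finally, Lemma 2.1 gives $A-A_K=O((2\pi)^{-K})$ on $[0,R]$, and $A_K=O(e^{nw/\pi})$ for $w\ge R$. ∎

### 2.2. The ingress factor.

For entire $f$, let $P$ be any sequence such that $P(n)=\Psi_R(x_0)(1+O(e^{-Rn/2}))$ for every $R$. One obtains such a sequence by letting $R$ grow slowly with $n$. The condition determines $j^\#$ up to an entire function. It is met by the Borel sum of $\Psi(x_0)$ whenever that sum exists.

For meromorphic $F$, first split off the zeros and poles in a large disc as factors $\ell^\epsilon$, where $\ell=\epsilon(x-\alpha)$ and $\epsilon=\pm1$. The series $\Psi$ of such a factor is the Stirling series of
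$$\gamma(\ell)=\frac{\Gamma(n\ell+\frac12)}{\sqrt{2\pi}\,n^{n\ell}}=\sqrt{\frac n{2\pi}}\int_{\mathbb R} e^{-n(e^t-\ell t)}e^{t/2}dt.\tag{4}$$
We sum it by $\gamma(\ell)$ if $\Re\ell>0$ for small $x>0$. Otherwise we sum it by $e^{\pm i\pi n\ell}/\gamma(-\ell)$, which is the same integral on a Hankel contour. Both functions solve the difference equation exactly.

Now define $P$ as before, using the product of these functions with the $\Psi_R$ of the remaining factor, normalised to have total phase $f^*$. Enlarging the disc is harmless. Indeed, for $|\ell|\ge R$, Stirling's series cut at order $K$ has error $O(e^{-Rn})$ by the classical remainder bound [O, Ch. 8].

## 3. Inner generators.

### 3.1. The transforms *nir* and *mir*: proof of Theorem 1.

The definition of *nir* in [ES, §4.3] is Laplace's method in the variable $\tau=nx$, followed by $\mathcal B$. Hence $\mathrm{nir}(f)=\mathcal B\tilde e_{0,f^*}$.

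Substitute $\sigma=\phi(x)$ in each term $n^{1-k}\int_ce^{-n\phi}a_k\,dx$. Watson's lemma gives
$$\mathcal B\tilde e_{c,\phi}=\sum_{k\ge0}\partial_\nu^{-k}\big[x'(\nu)\,a_k(x(\nu))\big].\tag{5}$$
Since $f(x(\nu))=\bar g$ and $\partial_x=\bar g\partial_\nu$, this is (3). By the formula for iterated primitives, the $k$-th term of (5) is
$$\partial_\nu\int_c^{x(\nu)}a_k(y)\frac{(\nu-\phi(y))^k}{k!}\,dy.$$
Lemma 2.1 allows summation under the integral, which proves convergence and (2). ∎

### 3.2. From *inner* or *exceptional* to *inner*.

Let $f$ be entire. Then $H_{c,\phi}$ is entire, so (2) continues along every path along which $x(\nu)$ does.

Suppose that $x(\nu)\to c'$ as $\nu\to\omega$. Splitting the integral at $c'$ gives
$$H_{c,\phi}(x(\nu))=H_{c',\phi}(x(\nu))+\int_c^{c'}A(y,\nu-\phi(y))\,dy,\tag{6}$$
and the last term is entire in $\nu$. If $\phi'(c')\ne0$, there is no singularity. Otherwise, Cauchy's formula on a slit disc gives
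$$2\pi i\,H_{c',\phi}(x(\nu))=\int_\omega^{\omega+\varepsilon}\frac{H^+(\sigma)-H^-(\sigma)}{\sigma-\nu}\,d\sigma+\text{holomorphic},$$
where $H^\pm$ are the values on the two sides of the slit. By (2), they are the minors of two adjacent determinations of $n^{-2}\tilde e_{c',\phi}$. Differentiating twice, we find that the singularity is an inner generator.

This proves Theorem 2 for inner and exceptional generators. It also shows that their singularities mirror those of the inverse of $\phi$. Reversing the path shows that $c'$ sees $c$ whenever $c$ sees $c'$ and both are critical, which is the ping-pong of [ES].

## 4. Outer and original generators.

In this section $f$ is entire, $\phi_p=f^*+2\pi ipx$ and $b\in\{0,1\}$. Factors $e^{2\pi ipn}$ are dropped. Let $x_{b,p}(\sigma)$ solve $\phi_p(x)=\phi_p(b)+\sigma$ near $b$, and put
$$H_{b,p}(\nu)=H_{b,\phi_p}(x_{b,p}(\nu))=\int_0^\nu A(x_{b,p}(\sigma),\nu-\sigma)\,x_{b,p}'(\sigma)\,d\sigma .$$

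### 4.1. From *outer* to *inner*.

The *nur*-series is formed like the *nir*-series, with the integral over $\tau$ replaced by a sum over $\frac12+\mathbb N$. It satisfies
$$\tilde o_0=\sum_p(-1)^p\,\tilde e_{0,\phi_p},\qquad\tilde o_1=-\sum_p(-1)^p\,\tilde e_{1,\phi_p}.\tag{7}$$

If $F(0)\ne1$, the first identity follows termwise from $\sum_\tau\tau^ke^{-z\tau}=(-\partial_z)^k\beta(z)$ and (1), at $z=f(0)$.

If $f(0)=0$, Euler–Maclaurin gives $\sum_\tau\Psi\sim\int_0^\infty\Psi\,d\tau-\sum_{r\ge1}\beta_r\partial_\tau^r\Psi(0)$. Apply (1) again, noting that $-(\partial_\tau-2\pi ip)^{-1}\Psi(0)$ is the expansion of $\int_0\Psi e^{-2\pi ip\tau}d\tau$. The second identity follows by reflection.

For large $|p|$, Rouché's theorem on $|x-b|=1$ shows that $x_{b,p}$ is holomorphic for $|\sigma|\le|p|$, with $x_{b,p}=b+O(\sigma/p)$. Since $x'_{b,p}=1/(f(x_{b,p})+2\pi ip)$, we get, for bounded $w$,
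$$A(x_{b,p}(\sigma),w)\,x_{b,p}'(\sigma)=\frac{A(b,w)}{2\pi ip}+O\Big(\frac{1+|\sigma|}{p^2}\Big).\tag{8}$$
The leading terms cancel between $p$ and $-p$. So the tail $T_b=\sum_{|p|>p_0}(-1)^pH_{b,p}$ is holomorphic in any prescribed disc once $p_0$ is large. The finitely many other terms fall under §3.2. This completes Theorem 2(a).

### 4.2. From *original* to *outer* and *inner*.

Fix $R$. Write $\approx$ for equality up to $O(e^{(c_0-R/2)n})$, where $c_0$ depends only on $f$. Lemma 2.2 and Poisson's formula on $[0,1]$ give
$$PJ\approx n^2\sum_p(-1)^pI_p,\qquad I_p=\int_0^1\!\!\int_0^Re^{-n(\phi_p(x)+w)}A(x,w)\,dw\,dx .$$

**The terms $|p|>p_0$.** Replace $[0,1]$ by the two arcs $x_{b,p}([0,|p|])$ and the segment joining their far ends. On that segment $\Re\phi_p\ge|p|-O(1)$, so all the segments together are negligible for large $p_0$. By (8), after pairing $p$ with $-p$, so is the region $\sigma+w>R$. What remains is
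$$\sum_{b=0,1}(-1)^be^{-nf^*(b)}\int_0^Re^{-n\nu}T_b(\nu)\,d\nu.$$

**The terms $|p|\le p_0$.** Bend $[0,1]$ slightly into a path $\lambda$ whose interior avoids the zeros of $\phi_p'$. Put $\nu=\phi_p(x)+w$. Move the $\nu$-path so that it follows $\phi_p(\lambda)$ from $\phi_p(x)$ to $\phi_p(1)$ and then runs to $\phi_p(1)+R$. The closing piece lies in $R+\phi_p(\lambda)$ and is negligible. Exchanging the integrations gives
$$I_p\approx\int_{\phi_p(\lambda)}e^{-n\nu}H_{0,p}\,d\nu+\int_{\phi_p(1)}^{\phi_p(1)+R}e^{-n\nu}E_p\,d\nu,\qquad E_p(\nu)=\int_0^1A(y,\nu-\phi_p(y))\,dy.$$

**Summation over $n$.** Up to a function holomorphic for $\Re\nu<R/2-c_0$, the series $j^\#(e^\nu)$ is therefore a finite sum of Cauchy integrals
$$\pm\,\partial_\nu^2\int\frac{h(\sigma)\,d\sigma}{e^{\sigma-\nu}-1},$$
with densities $h$ among the $H_{0,p}$, the entire functions $E_p$, and the tails. Given a broken line, choose $R$ and then $p_0$ so large that neither the remainder nor the tails can obstruct it.

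Each crossing of a contour adds $\pm2\pi ih''$, whose continuation is described by §3.2. The only other singular points are the ends of the contours. At $0$, the outgoing densities add up to $\sum(-1)^pH_{0,p}$. At $f^*(1)$ mod $2\pi i$, (6) shows that $E_p$ passes straight through and leaves the outgoing density $-\sum(-1)^pH_{1,p}$. By (7), these ends contribute $\tilde o_0$ and $\tilde o_1$. Theorem 2 is proved. ∎

## 5. Meromorphic input $F$.

The kernel $A$ is no longer entire. We therefore keep the integral (4) for each zero and pole, at the cost of one more variable each.

### 5.1. A single phase.

Let $d_0=\max(\mathrm{ord}_0F,-1)$ and $d_1=\max(-\mathrm{ord}_1F,-1)$. In a large disc $\Delta$ write, without cancellation,
$$F=e^{-f_\circ}\,x^{d_0}(1-x)^{-d_1}\prod_j\ell_j^{\epsilon_j},\qquad\ell_j=\epsilon_j(x-\alpha_j),$$
where $f_\circ$ is holomorphic, with kernel $A_\circ$. Put $\xi_0=x$, $\xi_1=1-x$, $\Pi_b=\prod_{i=0}^{d_b}s_{b,i}$, and
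$$S=f_\circ^*(x)+w+\sum_j(e^{t_j}-\ell_jt_j)+\sum_{b=0,1}\Big(\sum_{i=0}^{d_b}s_{b,i}-e^{u_b}\Pi_b+u_b\xi_b\Big),$$
$$\Omega=(2\pi)^{-N/2}A_\circ(x,w)\,dx\,dw\prod_je^{t_j/2}dt_j\prod_b(-i)\,e^{u_b/2}du_b\,ds_b.$$
Here $N$ counts the variables $t,u,s$. If it is odd, we add a variable $z$, a term $z^2/2$ to $S$ and a factor $dz$ to $\Omega$. Then $q=N/2+2$ is an integer.

The bracket indexed by $b$ is the *block at $b$*. We shall also use variants in which a block is omitted and the factors of $F$ at $b$ are counted among the $\ell_j$. Call $b$ an *end* if its block is present and $d_b\ge0$.

The *walls* are the hyperplanes $w=0$ and $s_{b,i}=0$. Chains are smooth, of real dimension $N+2$. A boundary *lies in* a union of sets if it is a sum of chains, each lying in one of them.

**Lemma 5.1.** *There is a constant $c_0$, independent of $R$ and of $\Delta\supset\{|x|\le R+3\}$, such that*
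$$PJ\approx n^q\int_{\mathcal C}e^{-nS}\,\Omega.$$
*The chain $\mathcal C$ is compact, and on it $|x|\le2$, $0\le w\le R$ and $\Re S\ge-c_0$. Its boundary lies in the walls and in $\{\Re S\ge R-c_0\}$. Here $(u_0,u_1)$ is identified with $(u_0+2\pi i,u_1+2\pi i)$, so $S$ is read mod $2\pi i$.*

*Proof.* Let $Q(x)$ be the product of the $\Psi_R$ of $f_\circ$ and the functions chosen in §2.2 for the $\ell_j$. By Lemma 2.2,
$$PJ\approx\sum_{m+m'=n-1}\gamma(x_m)^{d_0}\gamma(x_{m'})^{d_1}Q(x_m),\qquad\gamma(x_m)=\frac{m!}{n^m\sqrt{2\pi n}}.$$
Let $O$ be the closed $\eta$-neighbourhood of $[0,1]$, with $\eta$ small, and let $\mathbf n$ be its outer normal. Cauchy's formula reads
$$Q(x_m)=\frac n{2\pi i}\oint_{\partial O}Q(x)\,dx\int_0^{\bar{\mathbf n}\infty}e^{-nv(x-x_m)}dv.$$
Use $\int_0^\infty e^{-ns}s^mds=m!/n^{m+1}$ for the factors $m!^{d_0+1}$ and $m'!^{\,d_1+1}$. The remaining sum is
$$\sum_{m+m'=n-1}\frac{(ne^v\Pi_0)^m(n\Pi_1)^{m'}}{m!\,m'!}=\frac1{2\pi i}\oint\exp\big(ne^{u_1}(e^v\Pi_0+\Pi_1)-(n-1)u_1\big)\,du_1.$$
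With $u_0=u_1+v$, and with (4) inserted in $Q$, the integrand becomes exactly $n^qe^{-nS}\Omega$. Close the boundary at $v=0$ by letting $x$ fill $O$; the form vanishes on this cap.

It remains to choose the contours so that $c_0$ is uniform.

- For $u_1$, take the circle $|e^{-u_1}|=(1+|e^v|)(1+\Pi_0+\Pi_1)$. Since $\Re\, v(x-b)\ge\eta|v|$, the two blocks together have real part at least $\frac12\sum s_{b,i}+\eta|v|-O(1)$.
- For the finitely many $\alpha_j\in[0,1]$, §2.2 prescribes Hankel contours. Fix them once and for all.
- For the other $\alpha_j$, put $t_j=\log\ell_j+\tau$, with $\tau$ on the curve through $0$ where $e^{i\theta_j}(e^\tau-1-\tau)\ge0$. This is the steepest-descent form of Euler's integral if $\cos\theta_j>0$, and of Hankel's if $\cos\theta_j<0$. Choose $\theta_j$ on the side prescribed in §2.2, with $\Re(e^{-i\theta_j}\ell_j)>0$ on $O$.

The last choice is possible. For large $\alpha_j$ take $\theta_j$ near $\arg\ell_j(0)$. For the finitely many others take $0$ or $\pi$ if $\alpha_j$ is real, and a value near $\pm\pi/2$ if not; then shrink $\eta$.

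On these curves $\Re(e^{t_j}-\ell_jt_j)\ge\Re(\ell_j-\ell_j\log\ell_j)$. The sum of $f_\circ^*$ and these functions $\ell_j-\ell_j\log\ell_j$ does not depend on $\Delta$, which gives the uniform bound. Finally, cut the chain at a level $\Re S\geq R$, at negligible cost. ∎

### 5.2. Stationary points are generators.

Let $X_k$ run through the fields $\partial_{t_j}$, $\partial_{u_b}$, $s_{b,i}\partial_{s_{b,i}}$, $\partial_z$. The derivatives $\delta_k=X_kS$ are respectively
$$e^{t_j}-\ell_j,\qquad\xi_b-e^{u_b}\Pi_b,\qquad s_{b,i}-e^{u_b}\Pi_b,\qquad z,\tag{9}$$
and
$$S_x=f_\circ-\sum\epsilon_jt_j+u_0-u_1.\tag{10}$$
A point is *stationary* if $w=S_x=\delta=0$. At such a point $s_{b,i}=\xi_b$. So either $x$ is an end, or no $s_{b,i}$ vanishes and $F(x)=e^{-S_x}=1$.

**Lemma 5.2.** *Near a stationary point there are coordinates in which $S=\omega+\sum y_i^{k_i}$ and the walls are among the hyperplanes $y_i=0$. Define a* thimble *as a product of short paths in the stars $\{y_i^{k_i}\ge0\}$: one arm if $y_i=0$ is a wall, a difference of two arms otherwise. Over a thimble, $n^q\int e^{-nS}\Omega$ expands, up to sign, as an outer generator if $x$ is an end, and as an inner generator if not.*

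The same holds in any other direction, after rotating $S-\omega$ and $n$.

*Proof.* Where $\xi_b\neq0$, put $s_{b,i}=e^{t_i}$ and $t'=u_b+\sum t_i+i\pi$. The block becomes
$$\sum_i(e^{t_i}-\xi_bt_i)+(e^{t'}+\xi_bt')-i\pi\xi_b,$$
and its form becomes $\pm e^{(t'+\sum t_i)/2}dt\,dt'$. So it consists of integrals of type (4).

Each exponent $e^t-\ell t$ is $\ell-\ell\log\ell$ plus the square of a coordinate, and its Gaussian expansion is Stirling's series. If $x$ is not an end, we get $S=\phi(x)+w+\text{squares}$ for a phase $\phi$. Integrating out everything but $x$ leaves $\pm n\int e^{-n\phi}a\,dx$, as required.

At the end $x=0$, integrate out in the same way everything but $x$, $u=u_0$ and $s=s_0$. This leaves a formal amplitude $\tilde Q(x)$, with some phase $\phi$. The pair $(x,u)$ is nondegenerate.

For $g$ holomorphic near the stationary value of $u$, let $g(D)\tilde Q(x')$ be the saddle-point expansion of
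$$\frac n{2\pi i}\iint e^{-nu(x-x')}g(u)\,\tilde Q(x)\,du\,dx .$$
Translating $u$ by the difference quotient of $\phi$ turns the phase into $\phi(x')+u(x-x')$. Hence $g=1$ gives the identity. Multiplying $g$ by $u$ applies $D=n^{-1}\partial_{x'}$, and $g=e^{ku}$ gives translation by $k/n$.

*Case $d_0\ge1$.* The Morse lemma with parameters $s$ gives $S=\omega+w+\text{squares}+\sum s_i\cdot(\text{unit})$. In $e^{ne^u\Pi_0}$, the exponent has order $n^{-d_0}$, so we may expand. The $m$-th term integrates to $\gamma(x_m)^{d_0}\tilde Q(x_m)$, and the sum is the outer generator.

*Case $d_0=0$.* Here $\tilde Q=e^{-n\phi}a$. Changing the phase if necessary, assume that the stationary $u$ is not in $2\pi i\mathbb Z\setminus\{0\}$. Replace $s$ by $x'=s(e^u-1)/u$. The phase becomes $\phi(x)+u(x-x')$, which is $\phi(x')$ plus two squares, and the wall is $x'=0$. The form $e^{u/2}du\,ds$ becomes $u\beta(u)\,du\,dx'$. By (1), the expansion is
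$$n\int_0\Big(\tilde Q+D\sum_{p\ne0}(-1)^p(D-2\pi ip)^{-1}\tilde Q\Big)dx'=\sum_p(-1)^p\,\tilde e_{0,\phi+2\pi ipx},$$
as in §4.1. This is the outer generator by (7), whose proof was local. The end $x=1$ is symmetric. ∎

### 5.3. Nothing escapes to infinity.

Away from the ends, and for small $\delta$, (9) and (10) give
$$e^{-S_x}=\Phi(x,\delta),\qquad\Phi(x,0)=F(x).$$
The map $\Phi$ is holomorphic *into the Riemann sphere*, even at $x=\alpha_j$, because no zero of $F$ is also a pole. Hence $\min(1,|\Phi-1|)$ is locally Lipschitz. On any annulus $2\le|x|\le R_1$ inside $\Delta$ there is thus a constant $M>0$ such that
$$\rho(x)\le2|S_x|+M|\delta|.\tag{11}$$
(For $|\delta|\ge1/M$ the inequality is trivial.) Define
$$V=\overline{S_x}\,\partial_x+|w|^2\partial_w+M^2\sum\overline{\delta_k}X_k,\qquad G=VS=|S_x|^2+|w|^2+M^2|\delta|^2 .$$
The field $V$ is tangent to the walls, and $G$ vanishes exactly at the stationary points. A *lift* is a curve with velocity $\mu V/G$, where $\mu$ is a complex function of time, taken to be $0$ where $G=0$. Along a lift $\dot S=\mu$. Its *length* is $\int|\mu|$.

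Given $L$, $R$ and $r\geq2$, tameness provides $R_1$ such that the circles $|x|=r$ and $|x|=R_1$ are at $\rho$-distance $>3L$. Take $\Delta\supset\{|x|\le R_1+R+L+3\}$.

**Lemma 5.3.** *Consider the lifts of length $\le L$ that start in a given compact subset of $\{|x|\le r,\ |w|\le R\}$. They stay in a compact set, on which $\Omega$ is holomorphic and which contains finitely many stationary points.*

*Proof.* We have $|\dot w|\le|\mu|$. On the annulus, (11) gives $\rho|\dot x|=|\mu|\rho|S_x|/G\le3|\mu|$. Hence $|w|\le R+L$ and $|x|<R_1$, and Lemma 2.1 applies to $A_\circ$.

Consider a sequence in this region with $G\to0$ and $x\to c$. If $c$ is not an end, then $F(c)=\lim e^{-S_x}=1$, and (9) gives nonzero limits for all the $e^{t_j}$ and $e^{u_b}$. If $c$ is an end, (9) does so for all of them except $e^{u_c}$, and (10) supplies that one. In both cases $c$ lies in a finite set and determines all the limits, including those of $s$ and $z$.

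So, for small $\varepsilon$, the variables $s,z$ are bounded on $\{G<\varepsilon\}$. On that set $(t,u)$ lies in a periodic family of small balls, separated by gaps larger than their diameters. Outside that set, $t,u,z$ and the $\log s_{b,i}$ move at speed at most $M|\mu|/\sqrt\varepsilon$. A lift therefore crosses a bounded number of gaps, and all its coordinates stay bounded. ∎

### 5.4. Moving the chain.

Let $\Sigma$ be the finite set of values of $S$ at the stationary points given by Lemma 5.3.

**Lemma 5.4.** *Let $\mathcal C$ lie in the initial compact set. Let $\Lambda$ be a broken line of length $<L$ from $\nu_0\notin S(\mathcal C)$ to $\omega$, meeting $\Sigma$ at most at its extremities. Suppose that $\partial\mathcal C$ lies in the walls and in $\{S\notin\Lambda\}$. Then $\int_{\mathcal C}\Omega/(S-\nu)$ continues along $\Lambda$. Near $\omega$ it is a holomorphic germ plus an integer combination of integrals over thimbles with stationary value $\omega$.*

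*The same holds for the kernel $1/(e^{S-\nu}-1)$, with $S$ read mod $2\pi i$.*

*Proof.* *Transport.* On a compact part of $\Lambda$ that avoids $\Sigma$, move $\mathcal C$ by the time-dependent field
$$\chi(S-\Lambda(\tau))\,\Lambda'(\tau)\,V/G,$$
where $0\le\chi\le1$ has small support and equals $1$ near $0$. The trajectories are lifts, so the flow exists. The difference $S-\Lambda(\tau)$ is constant whenever it is small, so it never vanishes on the moving chain. The walls are preserved and the rest of the boundary is fixed. By Stokes' theorem, the moving integral is the analytic continuation.

*The last segment.* Stop at $\nu_1$, close to $\omega$. After a translation and a rotation, assume $\nu_1<\omega=0$. Around the stationary points with $S=0$, take disjoint polydiscs in the coordinates of Lemma 5.2, so small that $\sum|y_i|^{k_i}<|\nu_1|$.

Now flow along $\chi_1(S)V$, where $\chi_1\ge0$ has small support, vanishes at $\nu_1$ and is positive on $]\nu_1,0]$. This moves $S$ to the right and never onto $\nu_1$. We claim that after a long time $T$ the chain meets $S^{-1}[\nu_1,0]$ only inside the polydiscs.

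Indeed, $\int G$ is uniformly bounded along the trajectories that end over $[\nu_1,0]$. So each of them passes very near a stationary point before time $T-1$, and afterwards $S$ can gain only arbitrarily little. But a trajectory ending outside the polydiscs gains a fixed amount in its last unit of time, by compactness. This proves the claim.

After subdivision, the simplices that avoid $S^{-1}[\nu_1,0]$ contribute a function holomorphic along $[\nu_1,0]$. In each polydisc there remains a chain whose boundary lies in the walls and in $U=\{S\notin\mathbb R_{\le0}\}$.

*The local chains.* Move each $\sigma_i=y_i^{k_i}$ linearly to the number $\mathrm{dist}(\sigma_i,\mathbb R_{\le0})$. This homotopy preserves the closed upper and lower half-planes and both real half-axes, so it lifts continuously to $y_i$. It also preserves the polydisc, the walls and $U$, and it retracts the polydisc onto the product of the stars. By the Künneth formula, the top-dimensional relative cycles of that product are the integer combinations of thimbles. Integrals over compact chains in $U$ are holomorphic along $[\nu_1,0]$, so Stokes' theorem concludes.

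For the second kernel, make the cut-offs periodic. Near a stationary point the two kernels differ by a holomorphic function. ∎

### 5.5. Proof of Theorem 3.

**(a)** Start from $\Re\nu_0<-c_0$. Given $L$, take $R=2L$, then $R_1$, then $\Delta$, and then the chain of Lemma 5.1. This order is legitimate because $c_0$ depends on none of these choices. Summing over $n$ gives
$$j^\#(e^\nu)=\partial_\nu^q\int_{\mathcal C}\frac\Omega{e^{S-\nu}-1}+\big(\text{holomorphic for }\Re\nu<L-c_0\big).$$
Apply Lemma 5.4. For a thimble $\mathcal T$, integration over the fibres of $S$ gives
$$\int_{\mathcal T}\frac{\Omega}{S-\nu}=\int_\omega^{\omega+\varepsilon}\frac{\hat\psi(\sigma)}{\sigma-\nu}\,d\sigma+\text{holomorphic}.\tag{12}$$
The density $\hat\psi$ is a convergent Puiseux series, as one sees by termwise integration in the coordinates $y_i$. By Watson's lemma and Lemma 5.2, it is the minor of $\pm n^{-q}$ times the corresponding generator. This proves (a).

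**(b)** Omit both blocks, and realise the given inner generator by a thimble $\mathcal T$. Transport $\mathcal T$ while $\nu$ goes once round a tiny circle about $\omega$, and call the result $\mathcal T'$. By (12),
$$2\pi i\,\hat\psi(\nu)=\pm\int_{\mathcal T'-\mathcal T}\frac\Omega{S-\nu}.$$
The boundary of $\mathcal T'-\mathcal T$ lies in the walls, and its points are reached from $\mathcal T$ by lifts of arbitrarily small length. So Lemma 5.4 applies along every broken line of length $<L$ that avoids $\Sigma$. There are no ends, so only inner generators appear.

**(c)** Argue as in (b), keeping only the block at $0$. The singularities are now inner generators and translates of $\tilde o_0$.

To count the latter, take the iterated face of each chain in the corner $\{s_{0,i}=0\text{ for all }i\}$. This operation commutes with the flows and homotopies of Lemma 5.4, since they preserve every wall. Thimbles of inner type have no such face. All thimbles at a given stationary point with $x=0$ have the same face, and their expansions differ by inner generators. The integral of $\Omega/ds$ over this face expands as the term $m=0$, that is, as the matching translate of $\tilde P$, up to a fixed power of $n$.

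The same integers therefore count the translates of $\tilde o_0$ in the singularities of $\tilde o_0$, and the translates of $\tilde P$ in those of $\tilde P$. ∎

## 6. Acknowledgments and references.

### 6.1. Acknowledgments.

The generators, the transforms, the half-step shift behind $\beta$, the identity (7) and the whole resurgence pattern are due to Ecalle and Sharma [ES]. Formula (2) corresponds to their Lemma 4.7, where it appears in the variable $\nu$ as a rephrasing of (3).

Their route to the global picture goes through multiple expansions of a translocation increment, majorant series and a moving base point. For the original generator they examine four special cases, and for meromorphic inputs they defer the details to later work. Here (2) comes first and is read in the variable $x$. Translocation then reduces to the splitting (6), and no base point has to move.

Costin and Garoufalidis [CG] found the Borel transform of the Euler–Maclaurin remainder, which is close to §2, and announced resurgence for sums of quantum factorials. Garoufalidis states a resurgence theorem for sum-product series in [G1, §6], referring to [ES] and to joint work with Costin. In [G2] he treats balanced hypergeometric sums as $G$-functions. Sharma [Sh] pursues the differential equations. Fantini and Wheeler [FW] prove resurgence, and also Borel summability, for a family of series that includes the inner generators of $4_1$; they decompose thimbles into state integrals. I know of no earlier complete proof of Theorem 2 or Theorem 3.

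The tools of §5 are borrowed. Thimbles, with or without walls, come from Pham [P] and Delabaere–Howls [DH]. Continuation by a non-autonomous flow follows Sauzin [Sa], and the steepest-descent treatment of $\Gamma$ follows Boyd [B]. Lemma 5.3 is a condition of Palais–Smale type, and the last-segment argument is the deformation lemma of Morse theory. The translation of $u$ in Lemma 5.2 is Kuranishi's trick. The contribution of §5 is the phase $S$, which absorbs the summation over $m$, together with the inequality (11).

### 6.2. References.

**[B]** W. G. C. Boyd, *Gamma function asymptotics by an extension of the method of steepest descents*, Proc. Roy. Soc. London A **447** (1994), 609–630.

**[CG]** O. Costin and S. Garoufalidis, *Resurgence of the Euler–MacLaurin summation formula*, arXiv:math/0703641.

**[DH]** E. Delabaere and C. J. Howls, *Global asymptotics for multiple integrals with boundaries*, Duke Math. J. **112** (2002), 199–264.

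**[ES]** J. Ecalle and S. Sharma, *Power series with sum-product Taylor coefficients and their resurgence algebra*, arXiv:0912.3687.

**[FW]** V. Fantini and C. Wheeler, *Summability for state integrals of hyperbolic knots*, arXiv:2410.20973.

**[G1]** S. Garoufalidis, *Chern–Simons theory, analytic continuation and arithmetic*, arXiv:0711.1716.

**[G2]** S. Garoufalidis, *G-functions and multisum versus holonomic sequences*, arXiv:0708.4354.

**[O]** F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

**[P]** F. Pham, *Vanishing homologies and the $n$ variable saddlepoint method*, Proc. Sympos. Pure Math. **40**, Part 2 (1983), 319–333.

**[Sa]** D. Sauzin, *Introduction to 1-summability and resurgence*, arXiv:1405.0356.

**[Sh]** S. Sharma, *Power series with Taylor coefficients of sum-product type and algebraic differential equations*, arXiv:1201.5266.
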